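# Exact asymptotics for fluid queues fed by Weibull-type On–Off flows of arbitrary shape

Claude

*Autonomous unpublished manuscript*

We determine the exact tail asymptotics of the workload in a fluid queue fed by finitely many On–Off flows with Weibull-type On periods. The shape parameters may take any values in $(0,1)$, the Off periods need only have finite means, and the capacity may lie anywhere strictly between the mean rate and the peak rate. This includes capacities at which the path to overflow has zero drift. Additional light-tailed, regularly varying and lognormal flows are allowed.

For Weibull flows with a common shape $\beta$ and a unique optimal set of flows, we also settle when the other flows may be replaced by their mean rates. This reduced-load equivalence holds if and only if $\beta<1/2$ and the Off periods of the other flows have tails of order $o(u^{-1/(1-\beta)})$.

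## 1. Introduction

A buffer fed by independent On–Off flows is a standard model for bursty traffic. When the On periods are heavy-tailed, a large workload is caused by a few very long On periods. For a single flow, the workload asymptotics were found by Jelenković and Lazar [8]. Agrawal, Makowski and Nain [1] and Jelenković, Momčilović and Zwart [9] gave conditions under which additional traffic may be replaced by its mean rate. This property is known as reduced-load equivalence.

The problem is harder when several long On periods must overlap. Dumas and Simonian [5] obtained asymptotic bounds. Zwart, Borst and Mandjes [14] obtained the exact asymptotics for regularly varying On periods, by proving a reduced-load equivalence for a dominant set of flows and analyzing the reduced system. They left open the extension to other subexponential distributions, such as the Weibull distribution, as well as the case of zero drift.

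Two difficulties arise for Weibull tails. First, the size of the drift matters, so the cheapest set of flows need not be a minimal one. Mandjes and Borst [10] found a related effect in the many-sources regime. Second, for tails lighter than $e^{-\sqrt u}$, moderate deviations of the remaining traffic affect the asymptotics. This effect goes back to Nagaev [11] for sums, and was studied in [3, 7] for processes sampled at a random time. The closest queueing result is that of Zwart, Borst and Dębicki [13], who treat one Weibull-type flow with peak rate above the capacity, perturbed by Brownian motion. Their proof uses regeneration at the ends of On periods, which is not available with several flows.

In this paper we solve the Weibull problem of [14] for any number of flows and all shapes in $(0,1)$, zero drift included. We represent the tail of each On period as a mixture of exponential tails. For fixed exponential rates, martingales give sharp estimates of the overflow probability. We then integrate over the rates by Laplace's method. Exponential mixtures were used to approximate heavy tails by Feldmann and Whitt [6], and exponential martingales for On–Off flows appear in Palmowski and Rolski [12]. Our treatment of flows with very heavy tails follows the reduced-peak idea of Borst and Zwart [4].

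Section 2 describes the model and Section 3 states the results. Section 4 contains preliminary estimates. Section 5 discards the unlikely overflow scenarios, and Section 6 evaluates the remaining ones. The case of a common shape is worked out in Section 7.

## 2. Model description

A queue of capacity $c$ is fed by a finite set $\mathcal I$ of independent stationary On–Off flows. Flow $i$ has peak rate $r_i$. Its On and Off periods are independent copies of positive random variables $A_i$ and $U_i$ with finite means. Put
$$\alpha_i=\mathbb E A_i,\qquad m_i=\mathbb EA_i+\mathbb EU_i,\qquad p_i=\alpha_i/m_i,\qquad \rho_i=p_ir_i .$$
With probability $p_i$ the flow starts with an On period, which we give number $0$. Its length $A_i^r$ has density $\mathbb P\{A_i>u\}/\alpha_i$. Otherwise the flow starts with a residual Off period. Later On periods are numbered $1,2,\dots$.

Let $Y_i(t)$ be the traffic of flow $i$ in $[0,t]$. The stationary workload is distributed as
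$$V=\sup_{t\ge0}\Big\{\sum_{i\in\mathcal I}Y_i(t)-ct\Big\}.$$
A set used as a subscript of $r,\rho,a,b,g,q,Q$ or $R$ denotes summation over that set. We write $r=r_{\mathcal I}$.

The flows form three classes $\mathcal I_0,\mathcal I_1,\mathcal I_2$, of which the first two may be empty.

**Assumption 2.1** (Weibull-type flows). For $i\in\mathcal I_2$, $\mathbb P\{A_i>u\}\sim e^{-Q_i(u)}$. Here $Q_i$ is twice continuously differentiable for large $u$, $q_i:=Q_i'\to0$, and $-q_i'$ is positive and regularly varying of index $\beta_i-2$, with $0<\beta_i<1$.

This covers all tails asymptotic to $Cu^\gamma e^{-bu^\beta}$ with $0<\beta<1$. Put $R_i(u)=Q_i(u)-uq_i(u)$. By Karamata's theorem,
$$uq_i(u)\sim\beta_iQ_i(u),\qquad u|q_i'(u)|\sim(1-\beta_i)q_i(u),\qquad R_i(u)\sim(1-\beta_i)Q_i(u).\tag{2.1}$$

**Assumption 2.2** (Light flows). For $i\in\mathcal I_1$, $\mathbb P\{A_i>u\}=O(e^{-u^b})$ for every $b<1$, and $A_i,U_i$ are not both deterministic.

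**Assumption 2.3** (Very heavy flows). For $i\in\mathcal I_0$, $A_i^r$ is subexponential, and $\mathbb P\{A_i^r>u+u^{1-\varepsilon}\}\sim\mathbb P\{A_i^r>u\}$ for every $\varepsilon>0$.

Regularly varying and lognormal On periods satisfy Assumption 2.3. Define
$$G(t)=\prod_{i\in\mathcal I_0}p_i\,\mathbb P\{A_i^r>t\}.$$
Iterating the relation in Assumption 2.3 gives $G(t)\ge\exp(-t^{o(1)})$.

Let $\mathcal J=\mathcal I_1\cup\mathcal I_2$ and $c_0=c-r_{\mathcal I_0}$. For $S\subseteq\mathcal J$, let
$$d_S=r_S+\rho_{\mathcal J\setminus S}-c_0 .$$
This is the drift when the flows in $S\cup\mathcal I_0$ are On and the others send at their mean rates. As in [14], we call $S$ *critical* if $d_S\ge0$.

**Assumption 2.4.** $c<r$ and $d_\varnothing<0\le d_{\mathcal I_2}$.

If all flows are of Weibull type, this says only that $\rho_{\mathcal I}<c<r$.

We use one known queueing result, due to [8] and stated as Theorem 2.1 in [14].

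**Theorem 2.1.** *If $A_i^r$ is subexponential and $\rho_i<b<r_i$, then*
$$\mathbb P\Big\{\sup_{t\ge0}\{Y_i(t)-bt\}>x\Big\}\sim p_i\frac{r_i-\rho_i}{b-\rho_i}\,\mathbb P\Big\{A_i^r>\frac{x}{r_i-b}\Big\}.$$

Throughout, $x$ is large and limits are taken as $x\to\infty$. The letter $C$ denotes a positive constant that may change between occurrences. We write $f\asymp g$ if $f/g$ is bounded away from zero and infinity.

## 3. Overview of the results

### 3.1. Intuitive arguments

Suppose the flows in a critical set $S$ stay On for a time $t$. This costs about $Q_S(t)$ on the logarithmic scale. If the net input then has cumulant function $\kappa_S$ per unit time, reaching level $x$ costs a further $\sup_\theta\{\theta x-t\kappa_S(\theta)\}$. Minimizing the total over $t$ and $S$ should give the exponent.

Three effects contribute to the prefactor. The long On periods may start at different times, some may end before level $x$ is reached, and the overflow time fluctuates. They give the factors $\Pi_S$, $L_S$ and $(1-\chi_S)^{-1/2}$ below. The very heavy flows stay On throughout.

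### 3.2. Tail behavior of the workload distribution

Fix $\eta$ with $0<4\eta<\min_{i\in\mathcal I_2}\min\{\beta_i,1-\beta_i\}$, and put
$$h=x^\eta,\qquad \bar\theta=x^{-2\eta}.$$
For $j\in\mathcal J$ and $\vartheta\ge0$, let $\Lambda_j(\vartheta)\in[0,r_j\vartheta]$ be the unique solution of
$$\mathbb E\big[e^{(r_j\vartheta-\Lambda_j)A_j}\mid A_j\le h\big]\;\mathbb E\big[e^{-\Lambda_jU_j}\big]=1.\tag{3.1}$$
For $S\subseteq\mathcal J$ define
$$\kappa_S(\vartheta)=(r_S-c_0)\vartheta+\sum_{j\in\mathcal J\setminus S}\Lambda_j(\vartheta).$$
If $S$ is critical and $b>0$, let $\Phi_S(b)$ be the positive root of $\kappa_S(\vartheta)=b$.

For critical $S\subseteq\mathcal I_2$, the equations
$$t\,\kappa_S'(\theta)=x,\qquad \kappa_S(\theta)=q_S(t)\tag{3.2}$$
have a unique solution $(\theta_S,t_S)$ with $1/x\le\theta_S\le\bar\theta$ (Lemma 5.1). Put
$$J_S=x\theta_S+R_S(t_S),\qquad \chi_S=t_S|q_S'(t_S)|\,\frac{\kappa_S''(\theta_S)}{\kappa_S'(\theta_S)^2}.$$
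Let $J$ be the smallest of the $J_S$. We call $S$ *dominant* (at level $x$) if $J_S\le J+x^\eta$.

Given positive rates $a=(a_i)_{i\in S}$, write $\vartheta_T=\Phi_T(a_T)$ for critical $T\subseteq S$, and
$$\theta=\vartheta_S,\qquad g_i=r_i\theta-\Lambda_i(\theta)-a_i .\tag{3.3}$$
Form a random chain $S=T_0\supset T_1\supset\dots\supset\varnothing$ by deleting $i\in T_k$ with probability $a_i/a_{T_k}$ at each step. Define
$$\Pi_S(a)=\prod_{i\in S}\frac1{m_i}\Big(1+\frac{a_i}{g_i}\Big),\qquad L_S(a)=\mathbb E\prod_{k\ge1:\ T_k\text{ critical}}\frac{\vartheta_{T_k}}{\vartheta_{T_k}-\theta}.$$
We write $\Pi_S$ and $L_S$ for the values at $a_i=q_i(t_S)$, where $\theta=\theta_S$. For dominant $S$ all denominators are positive (Lemma 5.3).

**Theorem 3.1.** *Under Assumptions 2.1–2.4,*
$$\mathbb P\{V>x\}\sim\sum_{S\ \mathrm{dominant}}\frac{G(t_S)\,\Pi_S\,L_S}{\sqrt{1-\chi_S}\ \prod_{i\in S}q_i(t_S)}\;e^{-J_S}.\tag{3.4}$$

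The proof occupies Sections 4–6.

### 3.3. Weibull flows with a common shape

In this subsection, suppose that $\mathcal I_0=\varnothing$, $d_{\mathcal I_2}>0$, and $Q_i(u)=b_iu^\beta$ for $i\in\mathcal I_2$. Let $\Upsilon$ be the collection of sets that minimize $b_S/d_S^\beta$ among all $S\subseteq\mathcal I_2$ with $d_S>0$. This replaces the knapsack problem of [14]. For $S\in\Upsilon$ and $i\in S$, put
$$w_i=\frac{b_id_S}{(r_i-\rho_i)b_S-b_id_S},\qquad K_S=\prod_{i\in S}(1+w_i)\sum_{T\subseteq S}\frac{d_T^+}{d_S}\prod_{i\in S\setminus T}w_i,$$
and let $\Delta_S(x)=b_S(x/d_S)^\beta-J_S$.

**Corollary 3.1.** *For every $\beta\in(0,1)$,*
$$\mathbb P\{V>x\}\sim\sum_{S\in\Upsilon}K_S\,e^{\Delta_S(x)}\prod_{i\in S}p_i\,\mathbb P\{A_i^r>x/d_S\}.$$
*If $S=\mathcal I$, then $\Delta_S=0$. If $S\ne\mathcal I$ and*
$$\sigma_S^2:=\sum_{j\in\mathcal J\setminus S}\frac{(r_j-\rho_j)^2\operatorname{Var}A_j+\rho_j^2\operatorname{Var}U_j}{m_j}<\infty,$$
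*then $\Delta_S(x)\sim\frac12\sigma_S^2(\beta b_S/d_S)^2(x/d_S)^{2\beta-1}$.*

Let $V_S$ be the workload of the reduced system, which has input from $S$ only and capacity $c-\rho_{\mathcal I\setminus S}$.

**Corollary 3.2** (Reduced-load equivalence). *Suppose $\Upsilon=\{S\}$ with $S\neq\mathcal I$. Then*
$$\mathbb P\{V>x\}\sim e^{\Delta_S(x)}\,\mathbb P\{V_S>x\}.$$
*Moreover, $\mathbb P\{V>x\}\sim\mathbb P\{V_S>x\}$ if and only if*
$$\beta<\tfrac12\qquad\text{and}\qquad \mathbb P\{U_j>u\}=o\big(u^{-1/(1-\beta)}\big)\ \text{ for all }j\notin S.$$

### 3.4. Zero drift

With different shapes, a set with $d_S=0$ can be dominant. Such a set has no critical proper subset, so $L_S=1$. If $Q_i(u)=b_iu^\beta$ for $i\in S$ and $\sigma_S^2<\infty$, then (3.2) and (4.2) below give
$$t_S\sim\Big(\frac{x^2}{2\beta b_S\sigma_S^2}\Big)^{1/(1+\beta)},\qquad J_S\sim(1+\beta)b_St_S^\beta,\qquad \chi_S\to\frac{1-\beta}2 .$$
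Thus $S$ is cheaper than any critical set containing a flow of shape above $2\beta/(1+\beta)$. The same exponent occurs for the supremum of Brownian motion over a Weibull time; see Arendarczyk and Dębicki [2].

## 4. Preliminary results

Until the end of Section 6.2 we consider only the flows in $\mathcal J$. Put
$$X(t)=\sum_{j\in\mathcal J}Y_j(t)-c_0t,\qquad \tau(y)=\inf\{t:X(t)>y\},\qquad\tau=\tau(x).$$
The slope of $X$ lies in $[-r,r]$. The *truncated flow* $\hat Y_j$ is obtained by conditioning every On period of flow $j$, including number $0$, to be at most $h$. We write $\hat A_j$ for its generic On period.

### 4.1. Cumulant functions

**Lemma 4.1.** *Each $\Lambda_j$ is convex, $0\le\Lambda_j'\le r_j$, and $\Lambda_j'\to\rho_j$ uniformly on $(0,\bar\theta]$. In particular, $|\kappa_S'|\le r$, and $\kappa_S<0$ on $(0,\bar\theta]$ if $S$ is not critical. If $S$ is critical, then uniformly on $[1/x,\bar\theta]$,*
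$$\vartheta^2/C\le\kappa_S\le\vartheta\kappa_S'\le(2+o(1))\kappa_S,\qquad \kappa_S\kappa_S''\le(\tfrac12+o(1))(\kappa_S')^2.\tag{4.1}$$
*On this interval, multiplying $\vartheta$ by $1+O(x^{-\eta})$ multiplies $\kappa_S''$ by $1+o(1)$.*

*Proof.* Let $f(s)=\log\mathbb Ee^{s\hat A_j}$ and $k(s)=\log\mathbb Ee^{-sU_j}$. Differentiating $f(r_j\vartheta-\Lambda_j)+k(\Lambda_j)=0$ gives
$$\Lambda_j'=\frac{r_jf'}{f'-k'},\qquad \Lambda_j''=\frac{f''\,(r_j-\Lambda_j')^2+k''\,(\Lambda_j')^2}{f'-k'}.$$
Since $\bar\theta h\to0$, we have $f'\to\alpha_j$, $f''\to\operatorname{Var}A_j$ and $-k'\to\mathbb EU_j$, uniformly for $\vartheta\le\bar\theta$. This proves the first assertions, and also that uniformly
$$\Lambda_j''(\vartheta)\sim D_j(\vartheta):=\frac{(r_j-\rho_j)^2\operatorname{Var}A_j+\rho_j^2\,\mathbb E[(U_j-\mathbb EU_j)^2e^{-\Lambda_j(\vartheta)U_j}]}{m_j}.\tag{4.2}$$
The function $D_j$ is nonincreasing and at least $1/C$. Also, $\Lambda_j'(0+)-\rho_j$ decays faster than any power of $x$. Hence on $[1/x,\bar\theta]$, $\kappa_S$ and its first two derivatives are asymptotic to those of
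$$\psi(\vartheta)=d_S\vartheta+\sum_{j\in\mathcal J\setminus S}\int_0^\vartheta(\vartheta-s)D_j(s)\,ds .$$
The sum is nonempty if $d_S=0$, because $c<r$. As $\psi'$ is nonnegative, nondecreasing and concave, we have $\vartheta\psi'\le2\psi$ and $(\psi')^2/2\ge\int_0^\vartheta\psi'\psi''\ge\psi\psi''$. Together with convexity, this gives (4.1).

For the last assertion, split the expectation in (4.2) at $U_j=x^{\eta/2}/\vartheta$. Below this point the exponential changes by a factor $1+o(1)$. The part above it is $o(1)$, since $\vartheta\ge1/x$. $\square$

### 4.2. Martingale bounds

The *state* of a truncated flow consists of its phase and the remaining time $z$ in that phase, with $z\le h$ if it is On. For $0<\vartheta\le\bar\theta$ put
$$\phi_j=e^{(r_j\vartheta-\Lambda_j)z}\,\mathbb Ee^{-\Lambda_jU_j}\ \text{ when On},\qquad \phi_j=e^{-\Lambda_jz}\ \text{ when Off}.$$
Thus $\phi_j\le1+o(1)$ always, and $\phi_j=1+o(1)$ when the flow is On.

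The process $e^{\vartheta\hat Y_j(t)-\Lambda_jt}\phi_j(t)$ is constant between switching times. At each switch it is multiplied by an independent factor, which has mean one by (3.1). It is bounded on bounded intervals, and is therefore a martingale.

For $T\subseteq\mathcal J$ let
$$X_T(t)=(r_T-c_0)t+\sum_{j\notin T}\hat Y_j(t),\qquad \phi(t)=\prod_{j\notin T}\phi_j(t).$$
Let $e_b$ be an independent exponential time of rate $b\ge0$, with $e_0=\infty$. If $\kappa_T(\vartheta)\le b$, then $e^{\vartheta X_T(t)}\phi(t)1\{t<e_b\}$ is a supermartingale. If $\kappa_T(\vartheta)=b>0$, it is a martingale. Optional stopping at the passage time $\tau_y$ of $X_T$ over $y\ge0$ then gives, for given initial states,
$$\mathbb E[\phi(\tau_y);\tau_y<e_b]=\phi(0)e^{-\vartheta y}.\tag{4.3}$$

Long Off periods prevent $\phi$ from being bounded below. The next lemma shows that it can nevertheless be dropped from upper bounds.

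**Lemma 4.2.** *Uniformly in $0<\vartheta\le\bar\theta$, $t\ge0$, $y\in\mathbb R$, $b\ge\kappa_T(\vartheta)^+$ and the initial states,*
$$\mathbb Ee^{\vartheta\hat Y_j(t)}\le(1+o(1))e^{\Lambda_j(\vartheta)t},\tag{4.4}$$
$$\mathbb P\Big\{\sup_{t<e_b}X_T(t)>y\Big\}\le(1+o(1))e^{-\vartheta y}.\tag{4.5}$$

*Proof.* From any state, $\hat Y_j$ is bounded pathwise by $r_jh$ plus a truncated flow that starts at the beginning of an On period. Since $\vartheta h\to0$, we may assume that all flows start in this way.

Fix $\varepsilon>0$ and call an Off period *long* if it exceeds $\varepsilon/\vartheta$. Since the means are finite, $\pi:=\max_j\mathbb P\{U_j>\varepsilon/\vartheta\}=o(\vartheta)$. If no flow is in a long Off period, then $\phi\ge(1-o(1))e^{-r\varepsilon}$. For a given flow $j$, let $s_k$ be the start of its $k$th Off period and $\hat A^{(k)}$ the On period that follows.

*Proof of (4.4).* By the martingale property, the event that $t$ is not in a long Off period contributes at most $(1+o(1))e^{r\varepsilon+\Lambda_jt}$. Its complement contributes at most $\pi\sum_k\mathbb E[e^{\vartheta\hat Y_j(s_k)};s_k\le t]$. Now
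$$\sum_{k:s_k\le t}r_j\hat A^{(k)}e^{\vartheta\hat Y_j(s_k)}\le\int_0^{\hat Y_j(t)+r_jh}e^{\vartheta u}\,du\le\frac2\vartheta e^{\vartheta\hat Y_j(t)},$$
and $\hat A^{(k)}$ is independent of the path up to $s_k$. So the second contribution is at most $C(\pi/\vartheta)\mathbb Ee^{\vartheta\hat Y_j(t)}$. Absorb it into the left side of (4.4) and let $\varepsilon\downarrow0$.

*Proof of (4.5).* Let $M=\sup_{t<e_b\wedge n}X_T(t)$ and $D=\sup_{y\ge0}e^{\vartheta y}\mathbb P\{M>y\}<\infty$. Fix $y\ge0$. By optional stopping, the probability that $M>y$ and no flow is in a long Off period at $\tau_y$ is at most $(1+o(1))e^{r\varepsilon-\vartheta y}$.

Fix $j\notin T$. Let $F_k$ be the event that $X_T\le y$ on $[0,s_k]$, and that $X_T$ would exceed $y$ before $e_b\wedge n$ even if flow $j$ were silent forever from $s_k$ on. This event is independent of the $k$th Off period and of $\hat A^{(k)}$. It occurs whenever $M>y$ and $\tau_y$ lies in the $k$th Off period. Passage during a long Off period of flow $j$ thus has probability at most $\pi\sum_k\mathbb P\{F_k\}$.

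Suppose $F_k$ and $F_l$ both occur, with $k<l$. The process silenced at $s_k$ then exceeds $y$ at a time after $s_l$, so $M>y+\hat Y_j(s_l)-\hat Y_j(s_k)$. Taking the first and last such indices gives
$$r_j\sum_k\hat A^{(k)}1_{F_k}\le(M-y+r_jh)1\{M>y\}.$$
Hence $\sum_k\mathbb P\{F_k\}\le CDe^{-\vartheta y}/\vartheta$. Altogether, $D\le(1+o(1))e^{r\varepsilon}+o(1)D$, uniformly in $n$. Let $n\to\infty$ and $\varepsilon\downarrow0$. $\square$

### 4.3. Comparison with exponential mixtures

For $i\in\mathcal I_1$ set $\beta_i=1-\eta$ and $Q_i(u)=u^{1-\eta}$, with $q_i$ and $R_i$ defined as before. Then $\mathbb P\{A_i>u\}=o(e^{-Q_i(u)})$. For $i\in\mathcal J$ define
$$\mu_i(dv)=\frac1{q_i(v)}\sqrt{\frac{|q_i'(v)|}{2\pi}}\;e^{-R_i(v)}\,dv,\qquad v\ge h/2 .$$
The total masses of these measures are at most $\epsilon_x:=\exp(-x^{\eta^2})$. Define also
$$B_i(u,v)=R_i(v)+uq_i(v)-Q_i(u)=\int_u^v(s-u)|q_i'(s)|\,ds\ge0.\tag{4.6}$$

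**Lemma 4.3.** *Uniformly in $u\ge h$,*
$$\int q_i(v)e^{-uq_i(v)}\mu_i(dv)\sim e^{-Q_i(u)},\qquad\int e^{-uq_i(v)}\mu_i(dv)\sim\int_u^\infty e^{-Q_i(s)}ds .$$

*Proof.* The ratio of the two sides of the first relation is $\int e^{-B_i(u,v)}\sqrt{|q_i'(v)|/2\pi}\,dv$. On $[u/2,2u]$ substitute $z=(v-u)|q_i'(u)|^{1/2}$. There $B_i\ge z^2/C$, and $B_i\to z^2/2$ for fixed $z$ because $u^2|q_i'(u)|\to\infty$. This part tends to one by dominated convergence. Elsewhere $B_i\ge Q_i(\max\{u,v\})/C$, so the remaining part tends to zero. Integrating in $u$ gives the second relation. $\square$

We will work with the time horizon $H=x^{2/\eta}$.

**Lemma 4.4.** $\mathbb P\{\sup_{t\ge H}X(t)>x\}\le e^{-x}$.

*Proof.* Let $\varepsilon$ be small and $n_i=\lceil(1+\varepsilon)t/m_i\rceil$. Since $d_\varnothing<0$, the event $X(t)>0$ implies one of two events for some $i$. Either the first $n_i$ full cycles take time at most $t$, or the On periods numbered $0,\dots,n_i$ have total length above $(\alpha_i+\varepsilon)n_i$.

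The first event has exponentially small probability. For the second, truncation at $n_i^{1/4}$ and Hoeffding's inequality give the bound $\exp(-t^{\beta_i/4-o(1)})+\exp(-\sqrt t/C)$. So $\mathbb P\{X(t)>0\}\le\exp(-t^\eta)$ for large $t$. Sum over integers $t\ge H$ and use the bound on the slope of $X$. $\square$

We now construct two comparison systems from the truncated flows. Fix $\varepsilon\in(0,1)$ and put $n^*=\lceil H^2\rceil$. Independently of everything else, each number $n\in\{0,\dots,n^*\}$ of flow $i$ receives a *mark* in $dv$ with probability
$$\zeta\,\omega_i(n)\,\mu_i(dv),\qquad\text{where }\ \omega_i(0)=1/\alpha_i,\quad \omega_i(n)=q_i(v)\ \ (n\ge1).$$
Otherwise it is unmarked. At the start of an On period with mark $v$ we insert an *extension*. This is an independent exponential time of rate $q_i(v)$, during which the flow is On and the truncated flow is frozen. A mark on number $0$ has no effect if the flow starts Off.

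In the *upper system*, $\zeta=1+\varepsilon$. In the *lower system*, $\zeta=1-\varepsilon$, and only marks $v\ge\sqrt x$ on flows in $\mathcal I_2$ are used. We denote their laws by $\mathbb P^+$ and $\mathbb P^-$, and keep the notation $X$ and $\tau$.

**Lemma 4.5.** *Let $f:[0,\infty]\to[0,1]$ be nonincreasing and vanish beyond $H$. For all $y\geq 0$,*
$$\mathbb E^-f(\tau(y))\le\mathbb Ef(\tau(y))\le\mathbb E^+f(\tau(y))+e^{-x}.$$

*Proof.* Lengthening On periods, with the Off periods fixed, increases $Y_i(t)$ for every $t$. Outside an event of probability at most $e^{-x}$, the first $n^*-1$ Off periods of every flow have total length above $H+1$. It therefore suffices to order stochastically the On periods with numbers up to $n^*$.

Let $F$ be the distribution function of such a period, $\hat A$ its truncated version, and $E$ its extension, which is zero if there is no mark.

In the upper system, Lemma 4.3 gives $\mathbb P\{E>u\}\ge1-F(u)$ for $u\ge h$. For $u<h$,
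$$\mathbb P\{\hat A+E\le u\}\le\frac{F(u)}{F(h)}\,\mathbb P\{E\le h\}\le F(u).$$

In the lower system, $hq_i(\sqrt x)\to0$. So Lemma 4.3 gives $\mathbb P\{\hat A+E>u\}\le\mathbb P\{E>u-h\}\le1-F(u)$ for $u\ge h$. Also $\mathbb P\{E>0\}\le1-F(h)$, because $\eta<1/2$. Thus for $u<h$,
$$\mathbb P\{\hat A+E\le u\}\ge\frac{F(u)}{F(h)}\,\mathbb P\{E=0\}\ge F(u).\qquad\square$$

## 5. Reduction to dominant sets

### 5.1. The saddle point

In this subsection $S\subseteq\mathcal I_2$ is critical and $\delta=x^{-\eta}$.

**Lemma 5.1.** *Equations (3.2) have a unique solution with $\theta_S\in[1/x,\bar\theta]$. It satisfies*
$$x/r\le t_S\le x^2,\qquad J_S\asymp x\theta_S\asymp Q_S(t_S),\qquad x^{4\eta}=o(x\theta_S),\qquad\theta_S=o(\bar\theta),$$
*and $0\le\chi_S\le\frac12+o(1)$.*

*Proof.* Put $t(\vartheta)=x/\kappa_S'(\vartheta)\ge x/r$ and $\ell(\vartheta)=\log[\kappa_S(\vartheta)/q_S(t(\vartheta))]$. By (2.1), $t|q_S'(t)|\le q_S(t)$ for large $t$. Hence (4.1) gives
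$$\ell'(\vartheta)\ge\frac{\kappa_S'}{\kappa_S}-\frac{\kappa_S''}{\kappa_S'}\ge\frac1{3\vartheta},\qquad 0\le-\frac{t'(\vartheta)}{t(\vartheta)}\le\frac2\vartheta.\tag{5.1}$$
At $\vartheta=1/x$ we have $\kappa_S\le1/t(\vartheta)$, so $\ell<0$. Since $q_S(x/r)=o(\bar\theta^2)$ and $\kappa_S\ge\vartheta^2/C$, we have $\ell(\bar\theta)>0$, and the unique zero of $\ell$ is $o(\bar\theta)$.

By (4.1), $x\theta_S=t_S\theta_S\kappa_S'(\theta_S)\asymp t_Sq_S(t_S)$ and $t_S\le Cx/\theta_S$. The remaining claims follow from (2.1), (4.1) and $\beta_i>4\eta$. $\square$

Call a quantity *negligible* if it is $O(\exp(-J-x^\gamma))$ for some $\gamma>0$. By Lemma 5.1, $e^{-x\bar\theta}$ and $e^{-x}$ are negligible.

For $v=(v_i)_{i\in S}$ with $v_i\ge h/2$, put $a_i=q_i(v_i)$ and
$$I_S(v)=x\Phi_S(a_S)+\sum_{i\in S}R_i(v_i).$$
Let $\mu_S=\bigotimes_{i\in S}\mu_i$, and let $\mathcal B_S$ be the box where $|v_i/t_S-1|\le\delta$ for all $i\in S$.

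**Lemma 5.2.** *We have $I_S\ge J_S$ everywhere. Moreover,*
$$\int_{\mathcal B_S}e^{-x\Phi_S(a_S)}\mu_S(dv)\sim\frac{e^{-J_S}}{\sqrt{1-\chi_S}\,\prod_{i\in S}q_i(t_S)},\tag{5.2}$$
*and the integral over the complement of $\mathcal B_S$ is at most $x^C\exp(-J_S-x^{2\eta})$.*

*Proof.* Put $\vartheta=\Phi_S(a_S)$. If $\vartheta>\bar\theta$, then $I_S(v)\ge x\bar\theta\ge2J_S$.

If $\vartheta<1/x$, convexity gives $a_S\le q_S(t_S)/(x\theta_S)=o(q_S(t_S))$. For the flow $i$ with the largest $q_i(t_S)$, this forces $v_i/t_S\to\infty$. Since $R_i(t_S)\asymp J_S$, we again get $I_S(v)\ge2J_S$.

For $\vartheta\in[1/x,\bar\theta]$, write $t=t(\vartheta)$. By (4.6),
$$I_S(v)=j(\vartheta)+\sum_{i\in S}B_i(t,v_i),\qquad j(\vartheta):=x\vartheta-t\kappa_S(\vartheta)+Q_S(t).$$
As $j'(\vartheta)=t'(\vartheta)[q_S(t)-\kappa_S(\vartheta)]$, the function $j$ attains its minimum $J_S$ at $\theta_S$. Thus $I_S\ge J_S$.

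Suppose $|v_i/t-1|\le\delta'$ for all $i$, with $\delta'\le\delta$. Then $\ell(\vartheta)=O(\delta')$, so (5.1) gives $\vartheta/\theta_S=1+O(\delta')$ and $t/t_S=1+O(\delta')$. Consequently, if $v\notin\mathcal B_S$, some $i$ has $|v_i/t-1|\ge\delta/C$. For this $i$,
$$B_i(t,v_i)\ge\delta^2t^2|q_i'(t)|/C\ge x^{2\eta}.$$
So $I_S\ge J_S+x^{2\eta}$ outside $\mathcal B_S$ in all three cases. There we have
$$e^{-I_S(v)}\le e^{-(1-1/x)(J_S+x^{2\eta})}\prod_{i\in S} e^{-R_i(v_i)/x},$$
and integration proves the last assertion.

On $\mathcal B_S$ use the variables $z_i=(a_i-q_i(t_S))/|q_i'(t_S)|^{1/2}$. They range over a box that exhausts $\mathbb R^S$. As a function of $a_i$, $R_i(v_i)$ has first derivative $-v_i$ and second derivative $1/|q_i'(v_i)|$. Also $\Phi_S'=1/\kappa_S'$ and $\Phi_S''=-\kappa_S''/(\kappa_S')^3$.

Hence $I_S$ has gradient zero at $z=0$. By Lemma 4.1, its Hessian in $z$ is $\mathrm{Id}-\chi_S\,ee^{\mathsf T}+o(1)$ uniformly on the box, where $e$ is the unit vector with $e_i^2=q_i'(t_S)/q_S'(t_S)$. The left side of (5.2) therefore equals
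$$\frac{(1+o(1))\,e^{-J_S}}{\prod_iq_i(t_S)}\int\exp\Big\{-\frac{1+o(1)}2\big(|z|^2-\chi_S(e\cdot z)^2\big)\Big\}\frac{dz}{(2\pi)^{|S|/2}} .$$
Since $\chi_S\le\frac12+o(1)$, this proves (5.2). $\square$

The next lemma shows that dominance separates the exponent of $S$ from those of its subsets. We use the notation (3.3).

**Lemma 5.3.** *Let $S$ be dominant. Uniformly in $v\in\mathcal B_S$:*

(i) *$\theta=\theta_S(1+O(\delta))$, and $(1+1/C)\theta\le\vartheta_T\le\bar\theta$ for all critical $T\subsetneq S$;*

(ii) *$xg_i\ge x^{4\eta}$ for all $i\in S$;*

(iii) *$\Pi_S(a)\sim\Pi_S$ and $L_S(a)\sim L_S$.*

*Proof.* First let all $v_i=t_S$. Lemma 5.2, applied to $T$, gives $J_T\le x\vartheta_T+R_T(t_S)$. Since $J_S\le J_T+x^\eta$,
$$x(\vartheta_T-\theta)\ge R_{S\setminus T}(t_S)-x^\eta\ge x\,a_{S\setminus T}/C.$$
In particular $\vartheta_T>\theta$. As $\kappa_T'\le r$, it follows that
$$r(\vartheta_T-\theta)\ge a_T-\kappa_T(\theta)=g_{S\setminus T}\ge\theta/C-a_{S\setminus T}.$$
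Together these give $\vartheta_T-\theta\ge\theta/C$. Also $\vartheta_T\le\bar\theta$, since $a_T=o(\bar\theta^2)$.

Within $\mathcal B_S$, each $a_i$ changes by a factor $1+O(\delta)$. So does each $\vartheta_T$, because convexity gives $\Phi_T(b)\le\Phi_T(\lambda b)\le\lambda\Phi_T(b)$ for $\lambda\ge1$. This proves (i) and $L_S(a)\sim L_S$.

Now take $T=S\setminus\{i\}$, so that $g_i=a_T-\kappa_T(\theta)$. If $T$ is not critical, then $g_i=a_T+(|d_T|+o(1))\theta$. If $T$ is critical, then $0<\kappa_T(\theta)\le a_T\theta/\vartheta_T$, so $g_i\asymp a_T$. In that case $T\ne\varnothing$ and $d_S>0$, whence $t_S\asymp x$ and $xg_i\asymp Q_T(x)$.

In both cases (ii) holds. These expressions and (4.1) also show that $g_i$ varies by a factor $1+o(1)$ on $\mathcal B_S$. This completes (iii). $\square$

### 5.2. Discarding atypical marks

Condition on the marks in a comparison system. Let $k$ be their number and $S$ the set of flows that carry one. For $i\in S$, let $v_i$ be the largest mark, $a_i=q_i(v_i)$, and $u_i(t)$ the time spent in extensions during $[0,t]$. Put $g_i(\vartheta)=r_i\vartheta-\Lambda_i(\vartheta)-a_i$.

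**Lemma 5.4.** *For $0<\vartheta\le\bar\theta$ and $0\le t_i\le t$, the conditional probability that $X(t)\ge y-r$ and $u_i(t)\le t_i$ for all $i\in S$ is at most*
$$C(1+t)^k\exp\Big\{-\vartheta y+t\kappa_\varnothing(\vartheta)+\sum_{i\in S}t_i\,g_i(\vartheta)^+\Big\}.$$
*If all $t_i=t$, the exponent equals $-\vartheta y+t\max_{T\subseteq S}\{\kappa_T(\vartheta)-a_T\}$.*

*Proof.* Let $E_i$ be the sum of the $k_i$ exponential times attached to the marks of flow $i$. It is independent of $\hat Y_i$, and $\mathbb P\{E_i>u\}\le(1+u)^{k_i-1}e^{-a_iu}$.

The traffic of flow $i$ is $r_iu+\hat Y_i(t-u)$ at $u=u_i(t)$. This expression is nondecreasing in $u$, so we may replace $u_i(t)$ by $E_i\wedge t_i$. By (4.4), the resulting moment generating function is at most
$$2e^{\Lambda_it}\,\mathbb Ee^{(r_i\vartheta-\Lambda_i)(E_i\wedge t_i)}\le2(1+t)^{k_i}e^{\Lambda_it+t_ig_i(\vartheta)^+}.$$
Use (4.4) for the other flows and apply Markov's inequality. $\square$

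We call the marks *typical with set $S$* if $S$ is dominant, each flow in $S$ has exactly one mark, no other flow has a mark, and $v\in\mathcal B_S$.

**Proposition 5.1.** *$\mathbb P^+\{\tau\le H,\ \text{the marks are not typical}\}$ is negligible.*

*Proof.* Given the marks, let $\vartheta$ be the minimum of $\bar\theta$ and the numbers $\Phi_T(a_T)$ for critical $T\subseteq S$. Then $\kappa_T(\vartheta)\le a_T$ for all $T\subseteq S$. Since $X(\lfloor\tau\rfloor)\ge x-r$, summing Lemma 5.4 over integers $t\le H$ gives
$$\mathbb P^+\{\tau\le H\mid\text{marks}\}\le x^{C(k+1)}\Big(e^{-x\bar\theta}+\sum_{T\subseteq S\text{ critical}}e^{-x\Phi_T(a_T)}\Big).$$
There are at most $x^{Ck}$ ways to place $k$ marks and to select the largest mark of each flow. Hence the first term contributes at most $\sum_kx^{C(k+1)}\epsilon_x^ke^{-x\bar\theta}$, which is negligible.

For given $k$, the term of $T$ contributes at most
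$$x^{C(k+1)}\epsilon_x^{k-|T|}Z_T,\qquad Z_T=\int e^{-x\Phi_T(a_T)}\mu_T(dv).$$
If $T$ contains a light flow $j$, then $\Phi_T(a_T)\ge a_j/r$, and Lemma 4.3 gives $Z_T\le e^{-x\bar\theta}$. Otherwise $Z_T\le x^Ce^{-J_T}$ by Lemma 5.2.

Thus the sum over $k>|T|$ is negligible, and so is the term $k=|T|$ unless $T$ is dominant. When $k=|T|$, we have $S=T$ with one mark per flow. The part with $v\notin\mathcal B_S$ is then negligible by Lemma 5.2. $\square$

## 6. Tail asymptotics for a dominant set

Fix a dominant set $S$ and $v\in\mathcal B_S$, and use the notation (3.3) with $a_i=q_i(v_i)$. All estimates are uniform in $S$ and $v$.

Let $\mathbb P_{n,v}$ be the law of the system in which flow $i\in S$ has the single mark $v_i$ at number $n_i$, and there are no other marks. Define the measure
$$\mathbb W_v=\sum_{n\in\{0,\dots,n^*\}^S}\ \prod_{i\in S}\omega_i(n_i)\ \mathbb P_{n,v}.$$
Its total mass is at most $x^C$. Since $n^*\epsilon_x\to0$,
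$$\mathbb P^\pm\{\,\cdot\,;\ \text{marks typical with set }S\}=(1+o(1))(1\pm\varepsilon)^{|S|}\int_{\mathcal B_S}\mathbb W_v\{\cdot\}\,\mu_S(dv).\tag{6.1}$$

Let $s_i$ be the starting time of the extension of flow $i$, with $s_i=\infty$ if the mark has no effect. Put $s^*=\max_{i\in S}s_i$. Let $\Gamma$ be the event that $s^*<\infty$ and all extensions are in progress at time $s^*$.

### 6.1. The most probable behavior

**Lemma 6.1.** *Each of the following events has $\mathbb W_v$-measure $O(\exp(-\theta x-x^{\eta/3}))$:*

(i) *$\tau<\infty$ and $|\tau/t_S-1|>x^{-\eta/2}$;*

(ii) *$\tau(x+x^{1-\eta})\le H$;*

(iii) *$\tau\le H$, but $\Gamma\cap\{s^*\le\tau\}$ does not occur.*

*Proof.* We apply Lemma 5.4 at the integer part $t$ of the passage time. Polynomial factors in $x$ can be ignored.

(i) Take $\vartheta=\theta\pm x^{\eta-1}$, with the upper sign when $t<t_S$. By Lemma 5.3, all $g_i(\vartheta)$ are positive. By (5.1), $\kappa_S'=(1+O(\delta))x/t_S$ between $\theta$ and $\vartheta$. The exponent is therefore
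$$-\theta x\mp x^\eta\big(1-(1+O(\delta))t/t_S\big)\le-\theta x-\tfrac12x^\eta|t/t_S-1|$$
whenever $|t/t_S-1|\ge\frac12x^{-\eta/2}$. Sum over these $t$.

(ii) Take $\vartheta=\theta$. Since $\kappa_\varnothing(\theta)+g_S=0$, the exponent is $-\theta x-\theta x^{1-\eta}\le-\theta x-x^{3\eta}$.

(iii) At every time up to $t$, some extension is not in progress. So $u_i(t)\le(1-1/|S|)t$ for some $i$. With $\vartheta=\theta$ the exponent is $-\theta x-tg_i/|S|$. Now use $t\ge x/(2r)$ and Lemma 5.3(ii). $\square$

### 6.2. The overflow probability for fixed rates

**Proposition 6.1.** $\mathbb W_v\{\tau<\infty\}\sim\Pi_S(a)L_S(a)e^{-\theta x}$.

*Proof.* Write $\Pi=\Pi_S(a)$, and let $\phi=\prod_{j\notin S}\phi_j$ be evaluated at $\theta$.

*Step 1: up to time $s^*$.* We show that
$$\mathbb W_v\big[e^{\theta X(s^*)};\Gamma\big]\le(1+o(1))\Pi,\qquad\mathbb W_v\big[e^{\theta X(s^*)}\phi(s^*);\Gamma,\ s^*\le x/(2r)\big]\sim\Pi.\tag{6.2}$$

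Let $s_{i,n}$ be the start of On period $n$ of the truncated flow $i$. Here $s_{i,0}=0$ if the flow starts On, and $s_{i,0}=\infty$ otherwise. For $\gamma\in\{g_i/2,g_i\}$ put
$$\Sigma_i(\gamma)=\sum_{n=0}^{n^*}\omega_i(n)\,\mathbb E\big[e^{\theta\hat Y_i(s_{i,n})-(\Lambda_i(\theta)+\gamma)s_{i,n}};\,s_{i,n}<\infty\big].$$
The term $n=0$ equals $p_i/\alpha_i=1/m_i$. The expectation for $n=1$ tends to one by bounded convergence. Each further cycle multiplies it by
$$\mathbb Ee^{r_i\theta\hat A_i-(\Lambda_i(\theta)+\gamma)(\hat A_i+U_i)}=1-(m_i+o(1))\gamma .$$
Indeed, the left side equals one at $\gamma=0$ by (3.1), and its derivative tends to $-m_i$ by dominated convergence. As $\gamma n^*\to\infty$, we get
$$\Sigma_i(\gamma)\sim\frac1{m_i}\Big(1+\frac{a_i}\gamma\Big).$$

Condition on the truncated flows in $S$. Extension $i$ lasts until $s^*$ with probability $e^{-a_i(s^*-s_i)}$. By the martingale property of the other flows, the conditional expectation of $e^{\theta X(s^*)}\phi(s^*)1_\Gamma$ on $\{s^*<\infty\}$ is
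$$\mathbb E\phi(0)\;e^{s^*(\kappa_S(\theta)-a_S)}\prod_{i\in S}e^{\theta\hat Y_i(s_i)-(\Lambda_i(\theta)+g_i)s_i}.$$
Here $\kappa_S(\theta)=a_S$ and $\mathbb E\phi(0)\to1$. Taking expectations and summing over $n$ gives $(1+o(1))\prod_i\Sigma_i(g_i)\sim\Pi$.

The part of $\Sigma_i(g_i)$ with $s_{i,n}>x/(2r)$ is at most $e^{-xg_i/(4r)}\Sigma_i(g_i/2)=o(\Sigma_i(g_i))$. This proves the second relation in (6.2). The first follows in the same way, with (4.4) in place of the martingale property.

*Step 2: upper bound.* On $\Gamma$, the set of extensions in progress after $s^*$ runs through the random chain $T_0\supset T_1\supset\cdots$ of Section 3.2. Given the chain, the phases have independent exponential durations with rates $a_{T_k}$. During phase $k$, the process $X$ evolves as $X_{T_k}$.

Put $\vartheta_T=\bar\theta$ for noncritical $T$. By (4.5), the maximal increase in phase $k$ has conditional tail at most $(1+o(1))e^{-\vartheta_{T_k}y}$, whatever happened earlier. The maximal increase after $s^*$ is therefore stochastically bounded by
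$$o(1/\theta)+\xi_0/\theta+\sum_{k\ge1}\xi_k/\vartheta_{T_k},$$
where the $\xi_k$ are independent unit exponentials. Condition on all terms except $\xi_0$, and use Lemma 5.3(i) and $\theta=o(\bar\theta)$. This shows that the increase exceeds $y$ with probability at most $(1+o(1))L_S(a)e^{-\theta y}$.

Take $y=x-X(s^*)$ and apply (6.2) and Lemma 6.1(i), (iii). The upper bound follows, since $\Pi L_S(a)\ge1/C$.

*Step 3: approaching level $x$.* For the lower bound, it suffices to argue along a sequence of triples $(x,S,v)$ on which $S$ is fixed and $\theta/\vartheta_T\to\pi_T$ for each critical $T\subseteq S$. By Lemma 5.3, $\pi_T<1$ for $T\ne S$.

Fix $K>0$ and let $\tau_1=\tau(x-K/\theta)$. Let $F$ be the event that $\Gamma$ occurs, $s^*\le x/(2r)$, $\tau_1<\infty$, and all extensions are in progress at $\tau_1$. Note that $s^*\le x/(2r)$ implies $s^*<\tau_1$. By (4.3), (4.5) and (6.2),
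$$\mathbb W_v[\phi(\tau_1);F]\sim\Pi e^{K-\theta x},\qquad\mathbb W_v\{F\}\le(1+o(1))\Pi e^{K-\theta x}.$$
Since $\phi\le1+o(1)$, we conclude that
$$\mathbb W_v\{F\}\sim\Pi e^{K-\theta x},\tag{6.3}$$
and that $\phi(\tau_1)\to1$ in probability under $\mathbb W_v\{\cdot\mid F\}$. As $\Lambda_j(\theta)\sim\rho_j\theta$, all remaining Off times at $\tau_1$ are $o_P(1/\theta)$.

*Step 4: crossing level $x$.* Consider a truncated flow whose initial remaining Off time is $o_P(1/\theta)$. On any interval of length $O_P(1/\theta)$, its traffic is uniformly within $o_P(1/\theta)$ of $\rho_jt$, and its remaining Off time stays $o_P(1/\theta)$. This is the law of large numbers, since with probability tending to one the truncation affects none of the first $O(x)$ periods.

Condition on the chain and follow its critical phases after $\tau_1$. A flow whose extension ends resumes in the On phase, so the preceding observation applies to it too.

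If $d_{T_k}>0$, then $a_{T_k}\sim d_{T_k}\vartheta_{T_k}$. The phase lasts $\xi_k/a_{T_k}=O_P(1/\theta)$, and $\theta X$ increases by $\pi_{T_k}\xi_k+o_P(1)$. The remaining Off times at its end are again $o_P(1/\theta)$.

A phase with $d_{T_k}=0$ is the last critical one. If $\pi_{T_k}>0$, apply (4.3) at $\vartheta_{T_k}$, where the initial value of $\phi$ tends to one in probability. It shows that the maximal increase of $\theta X$ in this phase, given the past, is asymptotically at least $\pi_{T_k}\xi_k$ in distribution. If $\pi_{T_k}=0$, this is trivial.

Put $Z=\sum_{k\ge1:\,T_k\text{ critical}}\pi_{T_k}\xi_k$. We have shown that
$$\liminf\mathbb W_v\{\tau<\infty\mid F\}\ge\mathbb P\{\xi_0+Z>K\}=e^{-K}\,\mathbb E\min\{e^Z,e^K\}.$$
Combine this with (6.3) and let $K\to\infty$. Since $L_S(a)\to\mathbb Ee^Z$, the lower bound follows. $\square$

### 6.3. Proof of Theorem 3.1

Let $\Psi(x)$ denote the right side of (3.4). Since $t_S\le x^2$, we have $G(t_S)\ge\exp(-x^{o(1)})$. So negligible quantities are $o(\Psi(x))$.

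By Assumption 2.3, $G(t)\sim G(t_S)$ uniformly for $|t/t_S-1|\le x^{-\eta/2}$. Proposition 6.1 and Lemmas 6.1(i) and 5.3(iii) therefore give
$$\mathbb W_v[G(\tau);\tau\le H]\sim G(t_S)\,\Pi_SL_S\,e^{-x\Phi_S(a_S)}.$$
Integrate over $\mathcal B_S$ using (6.1) and (5.2), and sum over the dominant sets. Then apply Proposition 5.1 and Lemmas 4.4 and 4.5, and let $\varepsilon\downarrow0$. For the original flows this yields
$$\mathbb E[G(\tau);\tau<\infty]\sim\Psi(x).\tag{6.4}$$
The same argument with Lemma 6.1(ii) yields
$$\mathbb P\Big\{\sup_tX(t)>x+x^{1-\eta}\Big\}=o(\Psi(x)).\tag{6.5}$$

It remains to restore the flows in $\mathcal I_0$. Let $O_i(t)$ be the Off time of flow $i$ in $[0,t]$, so that
$$V=\sup_{t\ge0}\Big\{X(t)-\sum_{i\in\mathcal I_0}r_iO_i(t)\Big\}.$$
If $\tau<\infty$ and these flows stay On from time $0$ until after $\tau$, then $V>x$. By independence, $\mathbb P\{V>x\}\ge\mathbb E[G(\tau);\tau<\infty]$.

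Conversely, suppose $V>x$ and $\sup_tX(t)\le x+x^{1-\eta}$. Then $x/r\le\tau<\infty$, and $r_iO_i(\tau)\le(r\tau)^{1-\eta}$ for all $i\in\mathcal I_0$. For $b\in(\rho_i,r_i)$, Theorem 2.1 and Assumption 2.3 give, as $t\to\infty$,
$$\begin{aligned}\mathbb P\{r_iO_i(t)\le(rt)^{1-\eta}\}&\le\mathbb P\Big\{\sup_s\{Y_i(s)-bs\}\ge(r_i-b)t-(rt)^{1-\eta}\Big\}\\&\sim\frac{r_i-\rho_i}{b-\rho_i}\,p_i\,\mathbb P\{A_i^r>t\}.\end{aligned}$$
Let $b\uparrow r_i$, condition on $\tau$, and use (6.5). We obtain
$$\mathbb P\{V>x\}\le(1+o(1))\,\mathbb E[G(\tau);\tau<\infty]+o(\Psi(x)).$$
The theorem now follows from (6.4). $\square$

## 7. Weibull flows with a common shape: proofs

*Proof of Corollary 3.1.* If $d_S=0$, then $t_S/x\to\infty$, so $J_S/x^\beta\to\infty$. If $d_S>0$, put $t_0=x/d_S$. Then
$$t_S\sim t_0,\qquad\theta_S\sim q_S(t_0)/d_S,\qquad J_S\sim b_St_0^\beta .$$
Hence dominant sets eventually belong to $\Upsilon$.

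Let $S\in\Upsilon$ and $T=S\setminus\{i\}$. Then $g_i/\theta_S\to b_Td_S/b_S-d_T$. This limit is clearly positive if $d_T\le0$. If $d_T>0$, it is positive because $b_T/d_T^\beta\ge b_S/d_S^\beta$ and $d_T<d_S$. It follows that $a_i/g_i\to w_i\in(0,\infty)$.

By (4.2) and the monotonicity of $D_j$,
$$\chi_S\le C\theta_S\kappa_S''(\theta_S)\le C\big(\kappa_S'(\theta_S)-\kappa_S'(0+)\big)\to0.$$

To evaluate $L_S$ for dominant $S$, expand the product that defines it as
$$1+\sum_{k\ge1:\ T_k\text{ critical}}\frac\theta{\vartheta_{T_k}-\theta}\prod_{1\le l<k}\frac{\vartheta_{T_l}}{\vartheta_{T_l}-\theta}.$$
If $d_T=0$, then $\vartheta_T/\theta\to\infty$, so the terms with $T_k=T$ vanish in the limit. If $d_T>0$, then $\vartheta_T\sim a_T/d_T$ and $\vartheta_T-\theta\sim g_{S\setminus T}/d_T$. Sum over the orders $(i_1,\dots,i_k)$ in which $S\setminus T$ can be deleted. The expected contribution of $T$ is asymptotic to
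$$\frac{\theta d_T}{a_S}\prod_{i\in S\setminus T}a_i\sum_{(i_1,\dots,i_k)}\prod_{l=1}^k\frac1{g_{i_1}+\dots+g_{i_l}}=\frac{\theta d_T}{a_S}\prod_{i\in S\setminus T}\frac{a_i}{g_i}.$$
The identity follows by induction on $k$. Since $\theta/a_S\to1/d_S$, we get $\Pi_SL_S\to K_S/\prod_{i\in S}m_i$.

The first assertion now follows from Theorem 3.1 and $p_i\mathbb P\{A_i^r>u\}\sim e^{-Q_i(u)}/(m_iq_i(u))$. Nondominant members of $\Upsilon$ add only negligible terms.

For $S=\mathcal I$, the function $\kappa_S$ is linear, so $t_S=t_0$ and $\Delta_S=0$. Otherwise put $\tilde\kappa(\vartheta)=\kappa_S(\vartheta)-d_S\vartheta$. Equations (3.2) and (4.6) give
$$\Delta_S=t_0\tilde\kappa(\theta_S)-\sum_{i\in S}B_i(t_0,t_S).$$
Since $t_0-t_S=O(x\tilde\kappa'(\theta_S))$, the sum is $O(x\theta_S\tilde\kappa'(\theta_S)^2)$. As in Lemma 4.1, $\theta_S\tilde\kappa'(\theta_S)\le C\tilde\kappa(\theta_S)$ and $\tilde\kappa'(\theta_S)\to0$. Therefore
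$$\Delta_S\sim t_0\tilde\kappa(\theta_S)\sim t_0\sum_{j\notin S}\int_0^{\theta_S}(\theta_S-s)D_j(s)\,ds.\tag{7.1}$$
When $\sigma_S^2<\infty$, this is asymptotic to $t_0\sigma_S^2\theta_S^2/2$. $\square$

*Proof of Corollary 3.2.* Subsets of $S$ have the same drifts in the reduced system as in the original one. Corollary 3.1 therefore applies to the reduced system, with the same $K_S$ and with $\Delta_S=0$. This proves the first assertion.

It remains to decide when $\Delta_S\to0$. By (4.2), $D_j(s)\asymp\mathbb E[U_j^2e^{-\Lambda_j(s)U_j}]$, where $\Lambda_j(s)\asymp s$. Thus (7.1) gives
$$\Delta_S\asymp\lambda^{-\nu}\sum_{j\notin S}\mathbb E\min\{(\lambda U_j)^2,\lambda U_j\},\qquad\lambda=x^{\beta-1},\quad\nu=\frac1{1-\beta}.$$
Each expectation is at least $\lambda^2/C$, and also at least $\mathbb P\{U_j>1/\lambda\}$. So $\Delta_S\to0$ requires $\nu<2$ and $\mathbb P\{U_j>u\}=o(u^{-\nu})$. Conversely, under these conditions the expectation equals
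$$2\lambda^2\int_0^{1/\lambda}u\,\mathbb P\{U_j>u\}\,du+\lambda\int_{1/\lambda}^\infty\mathbb P\{U_j>u\}\,du=o(\lambda^\nu),$$
because $1<\nu<2$. $\square$

## 8. Concluding remarks

For a queue fed only by Weibull-type flows, Theorem 3.1 gives the exact asymptotics whenever the queue is stable and the buffer can fill. The flows outside a dominant set enter through their cumulant functions. For a common shape and a unique optimal set, Corollary 3.2 shows exactly when their mean rates suffice.

For mixed systems, Assumption 2.4 excludes two regimes of a different nature. If $d_\varnothing\ge0$, the very heavy flows can sustain a nonnegative drift by themselves. For regularly varying flows, away from zero drift, this is the setting of [14]. If $d_{\mathcal I_2}<0$, the light flows must undergo a large deviation, as in [4].

We have not treated the boundary index $\beta_i=1$, which includes tails such as $e^{-u/\log u}$. There $R_i=o(Q_i)$, and the proof of the gap in Lemma 5.3 no longer applies.
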